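\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\NC}{\mathit{NC}}
\let\phi=\varphi

\numberwithin{equation}{section}

\title[Splitting Anticommutators and Commutators]{Splitting Anticommutators and Commutators with an Infinitesimal Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $x$ and $y$ are infinitesimally free and that all moments of $y$ vanish. Mingo and Tseng found the infinitesimal distributions of $xy+yx$ and $i(xy-yx)$. We give a short proof of their formulas, starting from the definition of infinitesimal freeness. Each of the two operators can be written as $uy+yv$, where $u$ and $v$ are affine in $x$ and $\phi(uv)=0$. Only two of the $2^n$ terms in its $n$th power then contribute. The same argument shows that the summands $uy$ and $yv$ are infinitesimally free.
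\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A matrix of bounded rank is invisible to the normalized trace when the dimension is large. It can nevertheless create outlying eigenvalues, as in the spiked covariance model of Baik, Ben Arous, and P\'ech\'e \cite{BBP}. Shlyakhtenko \cite{S} showed that such a matrix is detected by infinitesimal free probability, a theory due to Belinschi and Shlyakhtenko \cite{BS} and F\'evrier and Nica \cite{FN}. In the limit it becomes an operator whose moments vanish, although its infinitesimal moments need not. Following Mingo and Tseng \cite{MT}, we call this operator \textit{infinitesimal}.

The commutator of two free operators, described by Nica and Speicher \cite{NS}, requires a good deal of combinatorics. When the operators $x$ and $y$ are infinitesimally free and $y$ is infinitesimal, both the commutator and the anticommutator have a very simple law. By \cite[Thms.~3.6 and 3.9]{MT}, each is distributed as a sum of two rescaled, infinitesimally free copies of $y$, and the scale factors involve only the first two moments of $x$. The proof in \cite{MT} expands in non-crossing cumulants and enumerates words by their runs. For the commutator it also evaluates a signed sum over compositions by generating functions.

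The same scale factors had been found combinatorially by Collins, Hasebe, and Sakuma \cite[Thm.~3.14]{CHS}, for self-adjoint operators that are cyclically monotone independent with respect to a tracial weight. The shortest earlier derivation that we know is that of Arizmendi and Celestino \cite[\S3.1]{AC}, in the same setting. They realize the operator as a corner of a product of three $2\times2$ matrices, rotate the product by traciality, show that matrix entries may be replaced by their expectations, and diagonalize the resulting scalar matrix. Their method covers many other polynomials, and Banna and Tseng \cite{BT} have carried it over to monotone independence. Also related are the matrix models of Collins, Leid, and Sakuma \cite{CLS}.

Our proof needs neither an enumeration nor any matrices. It rests on the identity
\[
xy+yx=(x+t)y+y(x-t)\qquad(t\in\bC).
\]
When $t^2=\phi(x^2)$, every word that involves both summands on the right has expectation zero, and the scale factors are just $\phi(x+t)$ and $\phi(x-t)$. The commutator splits in the same way. We have not found this splitting in the literature. It requires no positivity or traciality, and it has no degenerate cases. The other ingredient, Lemma \ref{lem:words}, is the known rule of cyclic monotone independence; see \cite[Lem.~3.1]{S} and \cite[Prop.~3.10]{CHS}, and Fujie and Hasebe \cite{FH} for the non-tracial form. We prove it from the definition, so that the paper is self-contained.

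In \S\ref{sec:preliminaries} we fix the terminology. In \S\ref{sec:main} we prove the two theorems of Mingo and Tseng. In \S\ref{sec:consequences}, which is not needed for the proof, we record what else the splitting gives.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Infinitesimal Free Independence}

An \textit{infinitesimal probability space} $(\cA,\phi,\phi')$ is a unital complex algebra $\cA$ with two linear functionals satisfying $\phi(1)=1$ and $\phi'(1)=0$. For $a\in\cA$ we write $m_n(a)=\phi(a^n)$ and $m_n'(a)=\phi'(a^n)$. We say that $a$ is \textit{centered} if $\phi(a)=0$, and \textit{infinitesimal} if $m_n(a)=0$ for every $n\geq1$.

\begin{defn}
Two elements of $\cA$ are \textit{infinitesimally free} if, for all centered $a_1,\dots,a_l$ taken alternately from the two unital algebras they generate, we have $\phi(a_1\cdots a_l)=0$ and
\begin{equation}\label{eq:free}
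\phi'(a_1\cdots a_l)=\sum_{k=1}^l\phi'(a_k)\,\phi(a_1\cdots a_{k-1}a_{k+1}\cdots a_l).
\end{equation}
\end{defn}

\subsection{Cumulants and Transforms}

Cumulants enter only because the theorems are stated in terms of them. With $\NC(n)$ the set of non-crossing partitions of $\{1,\dots,n\}$, the numbers $\kappa_n(a)$ and $\kappa_n'(a)$ are defined recursively by
\[
m_n(a)=\sum_{\pi\in\NC(n)}\prod_{V\in\pi}\kappa_{|V|}(a),\qquad
m_n'(a)=\sum_{\pi\in\NC(n)}\sum_{V\in\pi}\kappa'_{|V|}(a)\prod_{\substack{W\in\pi\\ W\neq V}}\kappa_{|W|}(a).
\]
In particular $\kappa_2(a)=m_2(a)-m_1(a)^2$. If $a$ is infinitesimal, the first formula gives $\kappa_n(a)=0$ for all $n$, by induction. Only the one-block partition then survives in the second, so, as noted in \cite[Prop.~3.4]{MT},
\begin{equation}\label{eq:cumulants}
\kappa_n'(a)=m_n'(a)\qquad\text{for infinitesimal }a.
\end{equation}
The \textit{infinitesimal Cauchy transform} and \textit{infinitesimal $r$-transform} are the formal series $g_a(z)=\sum_{n\geq1}m_n'(a)z^{-n-1}$ and $r_a(z)=\sum_{n\geq1}\kappa_n'(a)z^{n-1}$.

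\section{The Infinitesimal Distribution of $uy+yv$}\label{sec:main}

From now on $x$ and $y$ are infinitesimally free and $y$ is infinitesimal; they are the $x_1$ and $x_2$ of \cite{MT}. We let $\cB$ be the commutative algebra of polynomials in $x$. Square roots may be chosen arbitrarily in $\bC$.

\begin{lem}\label{lem:words}
Let $n\geq1$ and $w=b_0yb_1y\cdots yb_n$ with $b_0,\dots,b_n\in\cB$. Then $\phi(w)=0$ and
\begin{equation}\label{eq:words}
\phi'(w)=\phi(b_0b_n)\,\phi(b_1)\cdots\phi(b_{n-1})\,m_n'(y).
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume that each $b_k$ is either $1$ or centered. Drop the $1$'s and collect adjacent $y$'s into powers, which are centered. Now $w$ is an alternating product of centered elements, so $\phi(w)=0$. This proves the first claim for all $n$ and all $b_k$.

Next apply \eqref{eq:free} to this product. By the first claim, a term vanishes unless deleting $a_k$ removes every $y$. If one of $b_1,\dots,b_{n-1}$ is centered, then no single factor contains every $y$, and both sides of \eqref{eq:words} are $0$. Otherwise $w=b_0y^nb_n$, and the one remaining term is $\phi'(y^n)\phi(b_0b_n)$.
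\end{proof}

\begin{prop}\label{prop:split}
Suppose that $u,v\in\cB$ and $\phi(uv)=0$. Let $c=uy+yv$, $\alpha=\phi(u)$, and $\beta=\phi(v)$. Then $c$ is infinitesimal, and for all $n\geq1$
\[
\kappa_n'(c)=m_n'(c)=(\alpha^n+\beta^n)\,m_n'(y)=\kappa_n'(\alpha y)+\kappa_n'(\beta y).
\]
Consequently $g_c=g_{\alpha y}+g_{\beta y}$ and $r_c=r_{\alpha y}+r_{\beta y}$.
\end{prop}

\begin{proof}
Expand $c^n$ into words in the two letters $uy$ and $yv$, and apply Lemma \ref{lem:words}. The functional $\phi$ vanishes on every word, so $c$ is infinitesimal. The two pure words give
\[
\phi'\big((uy)^n\big)=\alpha^n m_n'(y),\qquad \phi'\big((yv)^n\big)=\beta^n m_n'(y).
\]
Any other word either contains $(yv)(uy)$, or begins with $uy$ and ends with $yv$. In both cases \eqref{eq:words} has the factor $\phi(vu)=\phi(uv)=0$. Hence $m_n'(c)=(\alpha^n+\beta^n)m_n'(y)$. The rest is \eqref{eq:cumulants} applied to $c$, $\alpha y$, and $\beta y$.
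\end{proof}

\subsection{The Anticommutator Case}

Here we shift $x$ by $\pm\sqrt{m_2(x)}$.

\begin{thm}[{\cite[Thm.~3.6]{MT}}]\label{thm:anticommutator}
Let $p=xy+yx$, $\alpha=m_1(x)+\sqrt{m_2(x)}$, and $\beta=m_1(x)-\sqrt{m_2(x)}$. Then $p$ is infinitesimal, and for all $n\geq1$
\[
\kappa_n'(p)=m_n'(p)=\kappa_n'(\alpha y)+\kappa_n'(\beta y).
\]
Also $g_p=g_{\alpha y}+g_{\beta y}$ and $r_p=r_{\alpha y}+r_{\beta y}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:split} to $u=x+\sqrt{m_2(x)}$ and $v=x-\sqrt{m_2(x)}$. We have $uy+yv=p$ and $\phi(uv)=\phi(x^2)-m_2(x)=0$.
\end{proof}

\subsection{The Commutator Case}

Here we shift $ix$ so that its square is centered.

\begin{thm}[{\cite[Thm.~3.9]{MT}}]\label{thm:commutator}
Let $q=i(xy-yx)$ and $\omega=\sqrt{\kappa_2(x)}$. Then $q$ is infinitesimal, and for all $n\geq1$
\[
\kappa_n'(q)=m_n'(q)=\kappa_n'(\omega y)+\kappa_n'(-\omega y)=
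\begin{cases}
2\kappa_n'(\omega y)& n\text{ even},\\
0& n\text{ odd}.
\end{cases}
\]
Also $g_q=g_{\omega y}+g_{-\omega y}$ and $r_q=r_{\omega y}+r_{-\omega y}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:split} to $u=\omega+i(x-m_1(x))$ and $v=-u$. We have $uy+yv=q$, $\phi(u)=\omega$, and $\phi(uv)=\kappa_2(x)-\omega^2=0$.
\end{proof}

\section{Some Consequences of the Splitting}\label{sec:consequences}

\subsection{The Two Summands}

Mingo and Tseng interpret their formulas by saying that $p$ and $q$ have the distribution of a sum of two infinitesimally free, rescaled copies of $y$. In fact these copies already lie in the algebra generated by $x$ and $y$, and they add up to the operator itself.

\begin{cor}\label{cor:free}
In Proposition \ref{prop:split}, the operators $uy$ and $yv$ are infinitesimally free. They have the same moments and infinitesimal moments as $\alpha y$ and $\beta y$ respectively.
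\end{cor}

\begin{proof}
The moments were found in the proof of the proposition. That proof also shows that $\phi$ vanishes on all non-empty words in $uy$ and $yv$, and that $\phi'$ vanishes on those containing both letters. Thus a centered polynomial in $uy$, or in $yv$, has no constant term. For an alternating product of $l\geq2$ such polynomials, $\phi(a_1\cdots a_l)$ and both sides of \eqref{eq:free} are therefore $0$. The case $l=1$ is trivial.
\end{proof}

\begin{rem}
Every operator $axy+byx$ with $a,b\in\bC$ splits in this way. Take $u=ax+t$ and $v=bx-t$. The condition $\phi(uv)=0$ is the monic equation $t^2+(a-b)m_1(x)\,t-ab\,m_2(x)=0$, which always has a solution. Since $\phi(uv)-\phi(u)\phi(v)=ab\,\kappa_2(x)$, the scale factors $\alpha$ and $\beta$ are the roots of
\[
z^2-(a+b)\,m_1(x)\,z-ab\,\kappa_2(x).
\]
They are the eigenvalues computed in \cite{AC} and \cite{BT}. In the language of those papers, our choice of $t$ makes the $2\times2$ matrix of expectations triangular. This is why the matrix can be dispensed with.
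\end{rem}

\begin{rem}
Suppose that $m_n'(y)=\int s^n\,d\nu(s)$ for $n\geq0$, where $\nu$ is a compactly supported signed measure on $\bR$. Suppose also that $m_1(x)$ is real and $\kappa_2(x)\geq0$, as happens when $x$ is self-adjoint and $\phi$ is a state. Let $D_\lambda\nu$ be the image of $\nu$ under $s\mapsto\lambda s$. Comparing moments, we see that the infinitesimal laws of $p$ and $q$ are $D_\alpha\nu+D_\beta\nu$ and $D_\omega\nu+D_{-\omega}\nu$ respectively (cf.\ \cite[Cor.~3.7 and Rem.~3.10]{MT}).
\end{rem}

\subsection{A Random Matrix Example}

Let $\Tr$ be the trace on $N\times N$ matrices and $\tr=N^{-1}\Tr$. Let $A_N$ and $B_N$ be deterministic Hermitian matrices such that $\Tr(A_N^n)\to\Tr(A^n)$ and $\tr(B_N^n)\to m_n(x)$ for all $n\geq1$, where $A$ is a self-adjoint trace class operator. Put $X_N=U_NB_NU_N^*$ with $U_N$ a Haar unitary. By \cite[Thm.~4.3]{CHS}, equation \eqref{eq:words} holds almost surely in the limit, with $x$, $y$, $\phi$, $\phi'$ replaced by $X_N$, $A_N$, $\tr$, $\Tr$. Our computation of $m_n'(c)$ used nothing but \eqref{eq:words}. So, with $\alpha$, $\beta$, and $\omega$ as in Theorems \ref{thm:anticommutator} and \ref{thm:commutator}, we have almost surely
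\begin{align*}
\Tr\big((X_NA_N+A_NX_N)^n\big)&\longrightarrow(\alpha^n+\beta^n)\,\Tr(A^n),\\
\Tr\big(i^n(X_NA_N-A_NX_N)^n\big)&\longrightarrow(\omega^n+(-\omega)^n)\,\Tr(A^n).
\end{align*}
These are the moment identities behind the limiting eigenvalues found in \cite{CHS}.

\end{document}
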